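\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}

\numberwithin{equation}{section}

\begin{document}
\title[Modeling CR singular points in any codimension]
{Modeling CR singular points up to isotopy in any codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study CR singular points of a compact real $m$-manifold embedded in a complex $n$-manifold. Unless $m=n=2$, a $\cC^0$ small smooth isotopy brings the embedding to a normal form built from the surfaces $w=\bar z^N$. The resulting submanifold has a $q$-complete tubular neighborhood basis with $q=\max\{1,m-n+1\}$, which is the least possible value. For $m\le n$ the neighborhoods are Stein. The excluded case is a true exception.
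\end{abstract}
\maketitle

\section{Introduction}

Let $\iota\colon Y\hookrightarrow X$ be a smooth embedding of a compact real $m$-manifold without boundary, $m\ge1$, into a complex $n$-manifold $(X,J)$, and let $d=2n-m\ge 1$ be its codimension. A point $p\in Y$ is {\it CR regular} if the complex span of $T_pY$ has the largest possible dimension $\min\{m,n\}$, and {\it CR singular} otherwise. For a generic embedding with $d=2$, the CR singular points are isolated complex points. In general they form a stratified subset of $Y$ of codimension $2(|m-n|+1)$, and characteristic classes often prevent their removal, see \cite{Lai,W}.

A complex $n$-manifold is {\it $q$-complete} if it has a smooth exhaustion function whose Levi form has at least $n-q+1$ positive eigenvalues everywhere. Thus $1$-complete means Stein. By Morse theory, a $q$-complete manifold has no homology above degree $n+q-1$. Since $H_m(Y;\Z_2)\neq0$, a tubular neighborhood of $Y$ can be $q$-complete only if
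\begin{equation}\label{bound} q\ge\max\{1,m-n+1\}.\end{equation}
If all points of $Y$ are CR regular, the squared distance to $Y$ shows that this bound is attained. The question is whether it can be attained after an isotopy when CR singular points are present.

For $m=n=2$ the answer is negative. Elliptic complex points carry Bishop discs \cite{Bis}. They can be canceled against hyperbolic points \cite{EH,F}, and a surface with only flat hyperbolic points has a Stein tubular neighborhood basis \cite{S1}, but there may be too few hyperbolic points. For instance, no $2$-sphere in $\C^2$ has a Stein tubular neighborhood \cite{LM,N}. For $4$-manifolds in complex $3$-manifolds, Slapar \cite{S2} reduced complex points to two models by an isotopy and obtained a positive answer. He extended this to $d=2$ and all $n\ge3$ in \cite{S3}. Much less is known in higher codimension. Slapar and Strle studied cancellation for $m=n=3$ in \cite{SS1}. In \cite{SS2} they answered a question of Webster \cite{W} by embedding $S^4$ into $\C^4$ with no elliptic points and with a Stein tubular neighborhood basis. For $m=n\ge3$, the methods of Eliashberg \cite{E} and Gompf \cite{Go} give Stein neighborhoods of cell complexes. They proceed one handle at a time and, to our knowledge, do not keep $Y$ a smooth submanifold.

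The two theorems below settle the question in all remaining dimensions.

\begin{theorem}\label{thm1}
Let $(m,n)\ne(2,2)$. An arbitrarily $\cC^0$ small smooth isotopy deforms $\iota\colon Y\hookrightarrow X$ to an embedding with the following property. Every point of $Y$ is the center of smooth coordinates $(z,x)\in\C^k\times\R^{m-2k}$, $k\ge0$, in which
\begin{equation}\label{form}
\iota(z,x)=\Psi\bigl(z_1,\ldots,z_k,\bar z_1^{N_1},\ldots,\bar z_k^{N_k},x\bigr).
\end{equation}
Here $\Psi(z,w,x)$ is smooth and is holomorphic in $(z,w)$, the vectors $\Psi_{z_j},\Psi_{w_j},\Psi_{x_l}$ span a complex space of dimension $\min\{m,n\}$, and the $N_j$ are integers with $2\le N_j\le m/2+1$.
\end{theorem}

\begin{remark}
For $m\le n$ the map $\Psi$ is a CR embedding of an open set in $\C^{2k}\times\R^{m-2k}$, and $Y$ is locally the image of one of the finitely many products
$$\{w_1=\bar z_1^{N_1}\}\times\cdots\times\{w_k=\bar z_k^{N_k}\}\times\R^{m-2k}.$$
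In particular, for $m=n\ge3$ all elliptic points can be removed. For $m>n$ the CR singular points lie in $\{z_1\cdots z_k=0\}$. In that range (\ref{form}) does not give a finite list of models, as \cite{S2,S3} do for $d=2$, but it suffices for the next theorem.
\end{remark}

\begin{theorem}\label{thm2}
Let $(m,n)\ne(2,2)$ and $q=\max\{1,m-n+1\}$. An arbitrarily $\cC^0$ small smooth isotopy moves $Y$ to a submanifold of $X$ with a basis of smoothly bounded $q$-complete tubular neighborhoods. If $m\le n$, they are strongly pseudoconvex Stein domains.
\end{theorem}

The neighborhoods are disc bundles over $Y$. By (\ref{bound}) the value of $q$ is optimal for every $Y$, and we have seen that the case $m=n=2$ must be excluded. For $m=n$ the isotopy cannot in general be $\cC^2$ small, because elliptic points and their Bishop discs persist.

In the proof we do not simplify the given CR singular set. We prescribe a new one, inside an immersed submanifold of codimension $2$ with weights $N_j$. A theorem of Segal \cite{Se} shows that such submanifolds can absorb all stable obstructions. One unstable obstruction remains, and it is in removing it that we use $(m,n)\ne(2,2)$. Convex integration then produces the isotopy.

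\section{Normal forms along an immersed divisor}

We may assume that $Y$ is connected. A {\it divisor} $D$ on $Y$ is a self-transverse immersion of a closed $(m-2)$-manifold $S$ into $Y$, with oriented normal bundle $L$, together with a locally constant integer {\it weight} $N\ge2$ on $S$. Let $Y_k$ be the closed set of points through which at least $k$ sheets pass, so that $Y_0=Y$. Then $V_k=Y_k\setminus Y_{k+1}$ is a submanifold of dimension $m-2k$.

We make $L$ a Hermitian line bundle and extend the immersion to a small disc bundle in $L$. This gives a {\it tube} around each sheet. The choices can be made so that every point of $V_k$ is the center of {\it adapted coordinates} $(z,x)\in\C^k\times\R^{m-2k}$. This means that the $j$-th sheet is $\{z_j=0\}$, the discs of its tube are obtained by fixing all coordinates except $z_j$, and $z_j$ is a unitary linear coordinate on these discs.

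Indeed, suppose that this has been arranged near $Y_{k+1}$. The normal bundle of $V_k$ is the sum of the normal planes of the $k$ sheets. Near $Y_{k+1}$, adapted coordinates give Hermitian structures on these planes, and a tubular neighborhood of $V_k$ that takes the coordinate hyperplanes to the sheets. Both extend over $V_k$ by a partition of unity; for the tubular neighborhood one patches the radial vector fields, which are tangent to the sheets. They define the tubes near $V_k$.

Two adapted systems at a point differ by a permutation of the $z_j$ and a change $z_j\mapsto u_j(x)z_j$, $x\mapsto x'(x)$, with $|u_j|=1$. We write $N_j$ for the weight of the $j$-th sheet.

Let $G$ be a complex vector bundle on $Y$. Suppose that on the tubes the tangent lines to the discs are embedded complex linearly into $G$, and that the images $\lambda_j$ of the vectors $\partial/\partial z_j$ are independent. Let $G(D)$ be the bundle whose sections are generated by those of $G$ and by
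$$\lambda_j'=z_j^{1-N_j}\lambda_j .$$
The natural map $\psi\colon G\to G(D)$ is an isomorphism off $Y_1$.

\begin{lemma}
The class $\kappa(D)=[G(D)]-[G]$ in the complex $K$-theory of $Y$ does not depend on $G$. If $m\ge2$, every class of rank zero equals $\kappa(D)$ for a divisor with weights at most $m/2+1$.
\end{lemma}

\begin{proof}
Choose $t\colon S\to\C^a$ which lifts the immersion to an embedding of $S$ into $Y\times\C^a$. Its normal bundle is $L\oplus\C^a$. Let $t_j$ be the extension of $t$ to the $j$-th tube that is constant on the discs. After shrinking the tubes, choose a metric on $G$ in which the $\lambda_j$ are orthogonal. Let $P_j$ be the orthogonal projection onto $\C\lambda_j$, and let $\chi_j$ be a cutoff function on the $j$-th tube, equal to $1$ near the sheet. Then $A=\sum_j\chi_jt_jP_j$ is an $a$-tuple of commuting endomorphisms of both $G$ and $G(D)$, and it commutes with $\psi$.

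For $\tau\in\C^a$ and $s\in[0,1]$, take the cone of $\psi$ between the two Koszul complexes of $\tau-sA$. This is a homotopy of complexes on $Y\times\C^a$ with compact support. For $s=0$ it represents the product of $[G(D)]-[G]$ with the Bott class. For $s=1$ it is exact off the embedded copy of $S$, and near that copy it is the sum of an exact complex and
\begin{equation}\label{koszul}
\bigl(z^{N-1}\colon L\to L^N\bigr)\otimes\mathrm{Koszul}(\tau-t).
\end{equation}
This proves the first claim.

Let $H$ be the hyperplane bundle on $\CP^\infty$. Segal's theorem \cite{Se} says that the map $\Omega^\infty\Sigma^\infty\CP^\infty\to BU$ induced by $H-1$ has a right homotopy inverse. So every class $\kappa$ of rank zero is $\xi^*(H-1)$ for a stable map $\xi\colon Y_+\to\CP^\infty$. By cellular approximation, $\xi$ maps into $\CP^\mu$, where $\mu=\lfloor m/2\rfloor$. In $K(\CP^\mu)=\Z[H]/(H-1)^{\mu+1}$ the element $H$ is a unit, so the classes
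$$H^N-H=H(H-1)(1+H+\cdots+H^{N-2}),\qquad 2\le N\le\mu+1,$$
span the ideal $(H-1)$ over $\Z$. Since stable maps form a group, we get $\kappa=\sum_N\xi_N^*(H^N-H)$ with suitable integer multiples $\xi_N$ of $\xi$.

We now use the standard passage from stable maps to immersions, see \cite{KS}. The space $\CP^\mu$ is the Thom space of $H$ over $\CP^{\mu-1}$, and $H^N-H$ is represented there by $z^{N-1}\colon H\to H^N$, where $z$ is the tautological section. Represent $\xi_N$ by a map $Y_+\wedge S^{2a}\to\CP^\mu\wedge S^{2a}$ transverse to $\CP^{\mu-1}\times\{0\}$. The preimage is a closed submanifold $S_N\subset Y\times\C^a$ with normal bundle $L\oplus\C^a$, and the suspension of $\xi_N^*(H^N-H)$ is given by (\ref{koszul}).

Since $\dim S_N<\dim Y$, the multi-compression theorem \cite{RS} gives an isotopy of $S_N$ that makes its $2a$ normal vector fields parallel to the coordinate directions of $\C^a$. Then $S_N$ projects to an immersion into $Y$ with normal bundle $L$. Give $S_N$ the weight $N$ and put the union in general position. The resulting divisor has $\kappa(D)=\kappa$.
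\end{proof}

Let $E$ be the complex bundle of rank $m$ whose sections are generated by those of $TY\otimes\C$ and by
$$e_j=\bar z_j^{1-N_j}\,\partial/\partial\bar z_j .$$
It has the local frame $\partial/\partial z_j,\ e_j,\ \partial/\partial x_l$. It is the conjugate of $(TY\otimes\C)(D)$, so
\begin{equation}\label{classE}[E]=[TY\otimes\C]+\overline{\kappa(D)}.\end{equation}
The kernel of $TY\otimes\C\to E$ contains no nonzero real vector, so $TY$ is a real subbundle of $E$.

We say that $\iota$ is {\it modeled on $D$} if it has the form (\ref{form}) in adapted coordinates, with $\Psi$ as in Theorem \ref{thm1} and with the weights of $D$ as exponents. Then $d\iota$ extends to a complex linear map $\tilde d\iota\colon E\to\iota^*TX$ of maximal rank, which sends the above frame to $\Psi_{z_j},\ N_j\Psi_{w_j},\ \Psi_{x_l}$.

A {\it formal model} over $D$ for an arbitrary embedding $\iota$ is a pair $(\beta,\phi_s)$, where
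\begin{itemize}
\item $\beta\colon E\to\iota^*TX$ is complex linear and has rank $\min\{m,n\}$ everywhere,
\item $\phi_s\colon TY\to\iota^*TX$, $s\in[0,1]$, is a homotopy of real monomorphisms from $\phi_0=d\iota$ to $\phi_1=\beta|_{TY}$.
\end{itemize}
It is {\it genuine} on an open set if on that set $\iota$ is modeled on $D$, $\beta=\tilde d\iota$, and $\phi_s=d\iota$ for all $s$.

\section{Proof of main theorems}

\begin{proposition}\label{formal}
If $(m,n)\neq(2,2)$, then $\iota$ has a formal model over a divisor with weights at most $m/2+1$.
\end{proposition}

\begin{proof}
Put $T=\iota^*TX$. If $m=1$ or $d=1$, the empty divisor will do, so let $m,d\ge2$. Since $m<2n$, complex bundles of rank $n$ on $Y$ with the same class in $K$-theory are isomorphic.

Let first $m<n$. By the lemma and (\ref{classE}), we can choose $D$ so that $E\oplus\C^{n-m}\cong T$. Let $\beta$ be the inclusion of $E$. The space of monomorphisms $\R^m\to\R^{2n}$ is $m$-connected, so $\beta|_{TY}$ is homotopic to $d\iota$ through monomorphisms.

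Let now $m\ge n$. Then $m\ge3$ and $2\le d\le n$. Let $\nu$ be the normal bundle of $Y$, and use the lemma to choose $D$ with
\begin{equation}\label{choice}[T]+\kappa(D)=[\nu\otimes\C]+[\C^{n-d}].\end{equation}

{\it Step 1: making the discs complex.} The spaces of real linear and of complex linear monomorphisms $\C^k\to\C^n$ are both $(2n-2k-1)$-connected, while $\dim V_k<2n-2k-1$. By descending induction on $k$, we can therefore deform $d\iota$ through monomorphisms to a map $\phi$ which is complex linear on the tangent lines to the discs, near every sheet. At each stage we first achieve this along $V_k$, relative to a neighborhood of $Y_{k+1}$, and then near $V_k$ by a small correction.

Put $\lambda_j=\phi(\partial/\partial\Real z_j)$, and form $\psi\colon T\to T'=T(D)$. The projection $\pi\colon T\to\nu$ with kernel $\phi(TY)$ vanishes on the lines $\C\lambda_j$. Hence $\pi=\pi_0'\psi$ for a real linear surjection $\pi_0'\colon T'\to\nu$.

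Every real linear map $\pi'\colon T'_p\to\nu_p$ is the real part of a unique complex linear map $T_p'\to\nu_p\otimes\C$. We call $\pi'$ {\it regular} if the latter is onto, and {\it transverse} if $\pi'\psi$ is onto. The map $\pi_0'$ is transverse. By (\ref{choice}) we have $T'\cong(\nu\otimes\C)\oplus\C^{n-d}$, so there is also an everywhere regular map $\pi_1'\colon T'\to\nu$.

{\it Step 2: after enlarging $D$, the maps $\pi_0'$ and $\pi'_1$ are homotopic through surjections.} For $a\ge1$, let $\cV_a$ be the space of linear surjections $\R^{a+d}\to\R^d$. It has the homotopy type of a Stiefel manifold. So it is $(a-1)$-connected, and $\pi_a(\cV_a)$ is $\Z$ for even $a$ and $\Z_2$ for odd $a$.

If $W$ is a compact oriented $(a+1)$-manifold, the {\it index} of a map $\partial W\to\cV_a$ is the number of points at which a generic extension to $W$ fails to be surjective. For odd $a$ we count modulo $2$. For even $a$ each point is counted with the sign of the derivative, viewed as a map to $\mathrm{Hom}(\ker,\mathrm{coker})$. The index is a homotopy invariant and is not affected by adding an identity summand to the maps. When $W$ is a ball, it gives the above description of $\pi_a(\cV_a)$.

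The desired homotopy exists outside a ball disjoint from the tubes, and the obstruction to extending it over the ball lies in $\pi_m(\cV_m)$. We change this obstruction by adding components to $D$ inside the ball. For $S^4\subset\C^4$, a component of this kind and the function $f$ below were used in \cite{SS2}.

After a homotopy of $\phi$, we can assume that over a smaller ball, identified with $\R^m$, we have $T=\C^n$, $\nu=\R^d$, and $\phi$ and $\pi$ are constant. Let $M=\{u\le0\}$ be a compact smooth domain in $\R^{m-1}$ with defining function $u$. We add $S_0=\partial M\times\{0\}$ to $D$, with weight $2$ and disc coordinate $z=u+ix_m$. Let $f=1+\eta(z-1)$, where $\eta\colon\R^m\to[0,1]$ has compact support and equals $1$ near $M\times\{0\}$. Then $f$ takes values in $(-\infty,0]$ exactly on $M\times\{0\}$ and vanishes exactly on $S_0$.

Write $\C^n=\C\oplus\C^{n-1}$, with projection $\pr$ to the first summand. The space of real $2$-frames in $\C^n$ is $(2n-3)$-connected. So there is a map $\Phi\colon\R^m\to\mathrm{Gl}(2n,\R)$, homotopic to the identity with compact support, such that near $S_0$ the map $\Phi\phi$ sends $\partial/\partial\Real z$ and $\partial/\partial\Imag z$ to $(1,0)$ and $(i,0)$. We replace $\phi$ by $\Phi\phi$ and $\pi$ by $\hat\pi=\pi\Phi^{-1}$. Note that $\hat\pi$ vanishes on the first summand near $S_0$.

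The new bundle $T'$ can be identified with the old one, with $\psi=\diag(f,1,\ldots,1)$ over $\R^m$. We keep $\pi_1'$. The constant map $\pi_0'$ on $\R^m$ is replaced by
$$\gamma=\hat\pi\,\diag(1/f,1,\ldots,1),$$
and the obstruction changes by $[\gamma]\in\pi_m(\cV_m)$. We claim that
\begin{equation}\label{euler}[\gamma]=\pm\chi(M),\end{equation}
with a sign independent of $M$.

We may replace $1/f$ by $|f|/f$. We then join $\gamma$ to the null-homotopic map $\hat\pi$ by
$$\hat\pi\,\diag(h,1,\ldots,1),\qquad h=(1-\tau)|f|/f+\tau,\quad\tau\in[0,1].$$
The values of $h$ near $S_0$ play no role. The function $h$ vanishes exactly for $\tau=1/2$ on $\operatorname{int}M\times\{0\}$, and it does so transversally. So surjectivity fails exactly at those points of this set where $\hat\pi|_{\C^{n-1}}$ is not onto. After a small perturbation of $\Phi$, these points are nondegenerate. At such a point the kernel is $\C\oplus\ker\hat\pi|_{\C^{n-1}}$, and $\hat\pi$ maps the summand $\C$ onto the cokernel. The derivative is block triangular, and the block coming from $h$ has the same sign at all these points. Hence, up to a fixed sign, $[\gamma]$ is the index of $\hat\pi|_{\C^{n-1}}\colon\partial M\to\cV_{m-2}$.

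On $\partial M$, adding an identity summand turns this map into $(\pr,\hat\pi)$, which is homotopic to $(\pr\,\Phi,\pi)$. The form $\pr\,\Phi\phi$ agrees with $dz$ on the tangent lines to the discs. So a linear homotopy through surjections leads to $(du,dx_m,\pi)$, where $du$ and $dx_m$ are extended from $\phi(\R^m)=\ker\pi$ to $\C^n$ by a constant projection. The index of the last map is the algebraic number of zeros of $du$ in $M$, which is $\chi(M)$. This proves (\ref{euler}).

Since $m-1\ge2$, the Euler characteristic of a possibly disconnected domain $M$ can be any integer. So we can make the obstruction vanish. Let $\pi_s'$ be the resulting homotopy of surjections.

{\it Step 3: making all $\pi_s'$ transverse.} We keep $\pi'_0$ fixed and allow $\pi_1'$ to change among regular maps. Suppose that the homotopy is transverse over $Y_{k+1}$, and hence near it, where $k\ge1$.

At $p\in V_k$ we can identify $T'_p$ with $\C^n$ so that the image of $\psi$ is $\C^{n-k}\times\{0\}$. The nontransverse maps are those whose restriction to $\C^{n-k}$ has rank less than $d$. They form an irreducible real algebraic set $Z$ of codimension $m-2k+1$. The set $Z$ contains the regular map $(\Real\zeta_{n-d+1},\ldots,\Real\zeta_n)$. So the nonregular maps in $Z$ form an algebraic set of codimension at least $m-2k+2$.

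After a small perturbation, transversality therefore fails only at finitely many points $(p,s_p)\in V_k\times(0,1)$, with distinct $p$, and $\pi'$ is regular at these points. Nonregular maps have codimension at least $2$ among all maps. So after a further small perturbation away from these points, $\pi'$ is regular on the segments $\{p\}\times[s_p,1]$. It is then regular on sets $U_p\times[s_p-\epsilon,1]$, where the $U_p$ are small disjoint neighborhoods of the points $p$ in $Y$.

We now stop the homotopy early near these points. Choose a smooth function $\sigma\colon Y\to(0,1]$ with $\sigma=1$ outside the $U_p$, $\sigma\ge s_p-\epsilon$ on $U_p$, and $\sigma(p)<s_p$. Replace $\pi_s'(y)$ by $\pi'_{s\sigma(y)}(y)$. The new homotopy consists of surjections, ends at a regular map, and is transverse over $Y_k$. By induction we get transversality over $Y_1$. Off $Y_1$ it is the same as surjectivity.

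{\it Step 4: construction of $\beta$.} The maps $\pi_s=\pi_s'\psi\colon T\to\nu$ are onto. Choose smooth right inverses $R_s$ and solve
$$\dot\phi_s=-R_s\dot\pi_s\phi_s,\qquad\phi_0=\phi .$$
The $\phi_s$ are monomorphisms, and $\pi_s\phi_s$ is constant in $s$. Hence $\phi_s(TY)=\ker\pi_s$.

We complexify all maps and write $T\otimes\C=T\oplus\overline T$. Then $\phi_0(\partial/\partial\bar z_j)=\bar\lambda_j$ and $\dot\pi_s(\bar\lambda_j)=\bar z_j^{N_j-1}\dot\pi_s'(\bar\lambda_j')$. Since the equation is linear, it follows that
$$\phi_1(\partial/\partial\bar z_j)=\bar\lambda_j+\bar z_j^{N_j-1}v_j$$
for a smooth local section $v_j$ of $T\otimes\C$. So $\phi_1$ extends to a complex linear map $\beta\colon E\to T$, where $\beta(e_j)$ is the $T$-component of $v_j$. From $\pi_1\phi_1=0$ we also get
\begin{equation}\label{rel}\pi_1'(\bar\lambda_j')=-\pi_1(v_j).\end{equation}

It remains to see that $\beta$ is onto. Let $\alpha$ be a complex linear form on $T_p$ that vanishes on the image of $\beta$, and extend it by zero on $\overline T_p$. It vanishes on $\ker\pi_1$, so $\alpha=\omega\pi_1$ for a linear form $\omega$ on $\nu_p\otimes\C$. The form $\omega\pi_1'$ vanishes on $\psi(\overline T_p)$. By (\ref{rel}), it also satisfies $\omega\pi_1'(\bar\lambda_j')=-\alpha(\beta(e_j))=0$. Hence it vanishes on all of $\overline{T'_p}$. As $\pi_1'$ is regular, it maps $\overline{T_p'}$ onto $\nu_p\otimes\C$. So $\omega=0$ and $\alpha=0$.

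The map $\beta$ and the concatenation of the homotopies from $d\iota$ to $\phi$ and from $\phi$ to $\phi_1$ form a formal model.
\end{proof}

To realize a formal model we use Gromov's convex integration theorem (\cite[\S2.4]{Gr}, \cite[Chapter 18]{EM}) in the following form. Let $\mathcal R$ be an open set of $1$-jets of sections of a vector bundle. A {\it principal subspace} consists of all jets with a given base point, a given value, and a given derivative along a given tangent hyperplane. Suppose that $\mathcal R$ meets each principal subspace either in the empty set or in the complement of finitely many affine subspaces of codimension at least $2$. Suppose also that $\mathcal R$ has a continuous section which is the jet of an actual section near a closed set. Then there is an actual section with jet in $\mathcal R$, which agrees with the given one near the closed set and whose values are arbitrarily close to the given values.

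\begin{proof}[Proof of Theorem \ref{thm1}]
Let $(\beta,\phi_s)$ be a formal model given by Proposition \ref{formal}. Assume that it is genuine near $Y_{k+1}$, which is an empty condition for large $k$. We show that after a $\cC^0$ small isotopy there is a formal model that is genuine near $Y_k$. For $k=0$ this proves the theorem. Put $V=V_k$. All deformations below are fixed near $Y_{k+1}$, so they involve only a compact part of $V$.

{\it Step 1: deformation along $V$.} We follow the method used for directed embeddings in \cite[\S2.4.5]{Gr} and \cite[\S19.4]{EM}. Choose real automorphisms $\Phi_s$ of $TX$ over a compact neighborhood of $\iota(Y)$ such that $\Phi_0=\id$, $\Phi_s\,d\iota=\phi_s$, and $\Phi_s=\id$ near $\iota(Y_{k+1})$.

Over $V$ we have $E=(TV\otimes\C)\oplus\Lambda\oplus\Lambda'$, where $\Lambda$ is spanned by the $\partial/\partial z_j$ and $\Lambda'$ by the $e_j$. The real subbundle $TY\subset E$ equals $TV\oplus\Lambda$ there. For $x\in V$, we transport $\beta|_{\Lambda\oplus\Lambda'}$ by a complex connection from $T_{\iota(x)}X$ to the tangent spaces at nearby points. We call a real $(m-2k)$-plane $P$ in such a tangent space {\it good} for $x$ if
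$$P\cap\beta(\Lambda)=0,\qquad \dim_\C\bigl(P+JP+\beta(\Lambda\oplus\Lambda')\bigr)=\min\{m,n\}.$$
We construct a $\cC^0$ small isotopy $f_t$ of $f_0=\iota|_V$ such that
\begin{equation}\label{good}\Phi_{1-t}\bigl(df_t(T_xV)\bigr)\ \text{ is good for $x$, for all }x\in V,\ t\in[0,1].\end{equation}
For $t=0$ this holds by the definition of a formal model.

Choose $0=t_0<\cdots<t_r=1$ so that $\|\Phi_{1-t}^{-1}\Phi_{1-t_i}-\id\|<1$ for $t\in[t_i,t_{i+1}]$. After reparametrizing, $\Phi_{1-t}$ is independent of $t$ near each $t_i$. Suppose that $f_{t_i}$ has been found. For $t\in[t_i,t_{i+1}]$ we look for $f_t$ as the graph of a small section of the normal bundle of $f_{t_i}(V)$. Then (\ref{good}) is an open condition on $1$-jets of sections over $V\times[t_i,t_{i+1}]$, and it does not involve the $t$-derivative. The planes $\Phi_{1-t}^{-1}\Phi_{1-t_i}(df_{t_i}(T_xV))$ are transverse to the normal fibers. So they define jets with value zero that satisfy the condition. These are the jets of the zero section near $t=t_i$ and near $Y_{k+1}$.

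Consider a principal subspace. If its hyperplane is $T_xV$, the condition is constant on it. Otherwise the plane in (\ref{good}) is $P_0+\R v$, where $P_0$ is fixed and $v$ ranges over an affine space $v_0+Q$ with $TX=P_0\oplus\R v_0\oplus Q$. Either no such plane is good, or the good ones are those for which $v$ avoids
\begin{itemize}
\item the subspace $P_0+\beta(\Lambda)$, of real codimension $d+1$, and
\item the subspace $P_0+JP_0+\beta(\Lambda\oplus\Lambda')$, if it has complex dimension $\min\{m,n\}-1$.
\end{itemize}
These subspaces contain $P_0$ and have real codimension at least $2$. So each of them either misses $v_0+Q$ or meets it in codimension at least $2$. Gromov's theorem now gives $f_t$ for $t\in[t_i,t_{i+1}]$.

On each interval, $f_t$ is induced by an isotopy of $X$ that is supported in a thin tubular neighborhood of $f_{t_i}(V)$ and preserves its fibers. The partition was fixed in advance, so the composed isotopy $h_t$ of $X$ is as $\cC^0$ small as we like.

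Define $\beta_t$ over $V$ as the complex linear extension of $\Phi_{1-t}\,df_t$ on $TV\otimes\C$, and as the transported $\beta$ on $\Lambda\oplus\Lambda'$. By (\ref{good}), $\beta_t$ has maximal rank and is injective on $TY$. The monomorphisms $\Phi_{1-t}^{-1}\beta_t|_{TY}$ and $dh_t\,d\iota$ agree on $TV$, and they agree for $t=0$. Any path of automorphisms of $TX|_{\iota(V)}$ that starts at the identity and fixes $TV$ is the derivative of an isotopy that fixes $\iota(V)$ and is supported in an arbitrarily thin neighborhood of it. This isotopy is $\cC^0$ small, since its vector field vanishes on $\iota(V)$. Composing $h_t$ with such an isotopy, we get a $\cC^0$ small isotopy $\iota_t$ of $\iota$ with
$$\Phi_{1-t}\,d\iota_t=\beta_t|_{TY}\quad\text{over }V.$$

Thus $(\beta_t,\Phi_{s(1-t)}d\iota_t)$ is a path of formal models for $\iota_t$ over $V$, which starts at the given one and is constant near $Y_{k+1}$. The conditions on a formal model are open, so the path extends over $Y$ by homotopy extension, applied first to $\beta_t$ and then to the monomorphisms. At $t=1$ we obtain a new embedding and formal model, again denoted by $\iota$ and $(\beta,\phi_s)$, with $\phi_s=d\iota=\beta|_{TY}$ over $V$. For $k=0$ we are done.

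{\it Step 2: deformation near $V$.} Let $\exp_p$ be a local biholomorphism $(T_pX,0)\to(X,p)$ with derivative $\id$ at $0$, depending smoothly on $p$. Such a family is obtained by patching the inverse maps that come from holomorphic charts. Choose a compactly supported smooth function $\chi$ on $V$ such that the formal model is genuine near the support of $1-\chi$. Near $V$, with $p=\iota(0,x)$, put
\begin{align*}
\iota'(z,x)=\exp_p\Bigl[&(1-\chi(x))\exp_p^{-1}\iota(z,x)\\
&+\chi(x)\sum_{j=1}^k\Bigl(z_j\,\beta_x(\partial/\partial z_j)+\frac{\bar z_j^{N_j}}{N_j}\,\beta_x(e_j)\Bigr)\Bigr].
\end{align*}
This does not depend on the adapted coordinates, equals $\iota$ where $\chi=0$, and has the form (\ref{form}). Over $V$ we have $\tilde d\iota'=\beta$. So $\iota'$ is modeled on $D$ near $V$, and it has the same $1$-jet as $\iota$ along $V$.

The difference of $\iota'$ and $\iota$ is thus $O(|z|^2)$. Cutting it off in a thin tube around $V$ gives an embedding that equals $\iota'$ near $V$ and is $\cC^1$ close to $\iota$, hence isotopic to $\iota$ by a small isotopy. In this tube $\beta$ and $\phi_s$ are uniformly close to $\tilde d\iota'$ and $d\iota'$. So linear interpolation gives a formal model for the new embedding that is genuine near $Y_k$.
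\end{proof}

Since $n-q+1=\min\{n,d\}$, Theorem \ref{thm2} follows from the above proof and the next proposition. The idea of multiplying a squared defining function by a weight is taken from \cite{S2,S3}. We use bounded weights with a large Hessian, in the manner of Catlin \cite{Ca}.

\begin{proposition}\label{convex}
Let $Y\hookrightarrow X$ be modeled on a divisor. There are smooth functions $\rho\ge0$ and $g$ on a neighborhood of $Y$ with the following properties:
\begin{itemize}
\item for small $c>0$, the sets $\Omega_c=\{\rho<c\}$ are disc bundles over $Y$ and form a neighborhood basis,
\item off $Y$, the Levi form of $\rho$ has at least $\min\{n,d\}$ positive eigenvalues,
\item for small $c$, the Levi form of the exhaustion function $g-\log(c-\rho)$ has at least $\min\{n,d\}$ positive eigenvalues on all of $\Omega_c$.
\end{itemize}
\end{proposition}

\begin{proof}
Identify a neighborhood of $Y$ with a neighborhood of the zero section in the normal bundle, equipped with a metric. Near $p\in Y$, let $F$ be the $\R^d$-valued fiber coordinate in an orthonormal frame. Then $|F|$ is globally defined. We use adapted coordinates on $Y$ and holomorphic coordinates on $X$, and write $\cL$ for the Levi form.

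By (\ref{form}), $\iota_{z_j}=a_j$ and $\iota_{\bar z_j}=\bar z_j^{N_j-1}b_j$ with smooth $\C^n$-valued functions $a_j,b_j$. Put $\epsilon_j=|z_j|^{N_j-1}$. Both $\iota_{\bar z_j}$ and $\iota_{z_i\bar z_j}$ are $O(\epsilon_j)$. So for every smooth real function $u$ on $X$ the chain rule gives
\begin{equation}\label{chain}
\begin{split}
(u\circ\iota)_{z_j}&=\partial u(a_j)+z_j^{N_j-1}\,\overline{\partial u(b_j)},\\
(u\circ\iota)_{z_i\bar z_j}&=\cL u(a_i,a_j)+O(\epsilon_i+\epsilon_j).
\end{split}
\end{equation}
We apply this to the components of $F$. With $B_j=\overline{\partial F(b_j)}\in\C^d$, we get on $Y$
\begin{equation}\label{chainF}
\partial F(a_j)=-z_j^{N_j-1}B_j,\qquad\cL F(a_i,a_j)=O(\epsilon_i+\epsilon_j).
\end{equation}

At $p$, the vectors $a_j$ are independent and lie in $\ker\partial F$. Let $U\subset\C^n$ be a complex complement of $\ker\partial F_p$. Let $I$ be a maximal set of indices such that the $B_j(p)$, $j\in I$, are independent modulo $\partial F_p(\C^n)$. For $y\in Y$ near $p$, put
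$$W_y=U\oplus\mathrm{span}_\C\{a_j(y):j\in I\}.$$
We claim that $\dim W_y=\min\{n,d\}$. All vectors in the next paragraph are evaluated at $p$.

If $m\ge n$, the vectors $a_j,b_j,\iota_{x_l}$ span $\C^n$. So $\partial F(\C^n)$ is spanned by the $\overline{B_j}$ and the purely imaginary vectors $\partial F(\iota_{x_l})$. Since $dF$ is onto, $\partial F(\C^n)$ and its conjugate span $\C^d$. Hence $\partial F(\C^n)$ and the $B_j$ span $\C^d$, and $\dim W_y=d$. If $m\le n$, the vectors $a_j,b_j,\iota_{x_l}$ are independent. Suppose that $\partial F(v)=\sum c_jB_j$. Then $(v,-\sum c_j\bar b_j)\in\C^n\oplus\overline{\C^n}$ lies in $T_pY\otimes\C$, which is spanned by $(a_j,0)$, $(0,\bar a_j)$ and $(\iota_{x_l},\bar\iota_{x_l})$. Comparing second components shows that all $c_j$ vanish and that $v$ is in the span of the $a_j$. So $I$ contains all indices, the $a_j$ span $\ker\partial F$, and $\dim W_y=n$.

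Let $v=v_0+\sum_{j\in I}c_ja_j\in W_y$, with $v_0\in U$. By (\ref{chainF}) and the choice of $U$ and $I$, for $y$ near $p$ we have
\begin{equation}\label{lower}
|v_0|+\sum_{j\in I}|c_j|\epsilon_j\le C|\partial F_y(v)|.
\end{equation}
The second part of (\ref{chainF}) then gives the main estimate
\begin{equation}\label{main}
|\cL F_y(v)|\le C|\partial F_y(v)|\,|v|,\qquad v\in W_y .
\end{equation}
We cover $Y$ by finitely many compact sets on which these estimates hold. Below, $C$ denotes constants that depend only on the choices made so far.

Choose a smooth function $\theta\colon[0,\infty)\to[-1,0]$ with $\theta(s)=s-1$ near $0$ and $\theta(s)=0$ for $s\ge1$. For small $\delta>0$, define on $Y$
$$g=2+\frac1m\sum_j\theta(|z_j|^2/\delta^2),$$
where the sum runs over the tubes containing the point. Then $1\le g\le2$. Extend $g$ to be constant on the normal fibers, and put $\rho=g|F|^2$. The first property is clear.

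Let $y'$ be a point in the fiber over $y$, let $t=|F(y')|$, and let $v\in W_y$. At $y'$,
$$\cL\rho(v)=2g|\partial F(v)|^2+2g\,F\cdot\cL F(v)+4\Real\bigl((F\cdot\partial F(v))\overline{\partial g(v)}\bigr)+t^2\cL g(v).$$
The third term is at least $-|\partial F(v)|^2-4t^2|\partial g(v)|^2$. The values of $\partial F$ and $\cL F$ at $y'$ differ from those at $y$ by $O(t)$. Using (\ref{main}), we obtain
\begin{equation}\label{levi}
\begin{split}
\cL\rho_{y'}(v)&\ge\tfrac14|\partial F_y(v)|^2+t^2Q_{y'}(v),\\
Q_{y'}(v)&=\cL g_{y'}(v)-4|\partial g_{y'}(v)|^2-C|v|^2,
\end{split}
\end{equation}
where $C$ does not depend on $\delta$.

Suppose that $\partial F_y(v)=0$. By (\ref{lower}), $v=\sum c_ja_j$, where only indices with $z_j(y)=0$ occur. Then (\ref{chain}) gives
$$\partial g_y(v)=0,\qquad\cL g_y(v)=\frac1{m\delta^2}\sum|c_j|^2 .$$
We fix $\delta$ so small that $Q_y(v)\ge2|v|^2$ for all such $y$ and $v$. By compactness, there is then a constant $A>0$ such that
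$$Q_{y'}(v)\ge|v|^2-A|\partial F_y(v)|^2$$
for all $v\in W_y$ and all sufficiently small $t$. For small $t$, (\ref{levi}) now gives
$$\cL\rho_{y'}(v)\ge\tfrac18|\partial F_y(v)|^2+t^2|v|^2,$$
which proves the second property. Finally, let $c$ be small, with $c<1/(8A)$. On $\Omega_c$ we have, for $v\in W_y$,
$$\cL\bigl(g-\log(c-\rho)\bigr)_{y'}(v)\ge Q_{y'}(v)+\frac1c\,\cL\rho_{y'}(v)\ge|v|^2 .$$
This proves the third property.
\end{proof}

\end{document}
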